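\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Sp}{\mathbb S}
\newcommand{\E}{\mathbb E}
\newcommand{\p}{\partial}
\newcommand{\pb}{\bar\partial}
\newcommand{\hs}{\R^3_+}
\newcommand{\Ft}{\mathcal F}
\newcommand{\norm}[1]{\left\|#1\right\|}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title[Backscattering from a random impedance]{A short proof of uniqueness for backscattering in half-space with anisotropic random impedance}
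\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Helin, Lassas and P\"aiv\"arinta considered acoustic scattering from a plane whose impedance is a Gaussian field with pseudodifferential covariance of order $-2-2\epsilon$. Their main theorems recover information on the principal symbol from the frequency-averaged backscattering of one realization. We give a short, self-contained proof for the full non-linear problem. The convergence of the measurement comes from Plancherel's theorem, and the inversion from two moments of the data and an integration by parts. No conormal distributions, ergodic theorems or Radon transforms are used. The proof also corrects the formula for the data. As a result, the isotropic theorem holds for all $\epsilon>0$, while the theorem on quadratic anisotropy holds for all $\epsilon\ne1$ and is false for $\epsilon=1$.
\end{abstract}

\maketitle

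\section{Introduction}

A point source of wave number $k$, placed at a point $y$ of the half-space $\hs=\R^2\times(0,\infty)$, produces a field $u=u(\cdot\,;y,k)$ with
\begin{equation}\label{eq:helmholtz}
 -(\Delta+k^2)u=\delta_y\quad\text{in }\hs,\qquad
 \frac{\p u}{\p x_3}+\lambda_ku=0\quad\text{on }\{x_3=0\},
\end{equation}
which is outgoing in the sense that, uniformly in the direction,
\begin{equation}\label{eq:sommerfeld}
 \Big(\frac{\p}{\p r}-ik\Big)u=o(r^{-1})\quad\text{as } r=|x|\to\infty .
\end{equation}
The sign of the source is immaterial, since only amplitudes are measured. The coefficient $\lambda_k$ is one realization of a real, compactly supported Gaussian field. The inverse problem is this: \emph{which features of the law of $\lambda_k$ can be read from the amplitude of the wave that returns to the source, if the source ranges over a small open set $U\subset\hs$?}

Helin, Lassas and P\"aiv\"arinta \cite{HLP} posed and studied this problem, extending the work of Lassas, P\"aiv\"arinta and Saksman \cite{LPS} on random potentials in the plane. Their argument has three parts. Multiple scattering is controlled by a dyadic estimate for the single layer operator. The correlations of the Born term are treated as conormal distributions, followed through several changes of variables, and inserted into an ergodic theorem. Finally, the data are converted to an anisotropic spherical Radon transform, whose null space is computed. The scheme of \cite{LPS} has been adapted to many other models, see for instance \cite{CHL,LL,LW} and the survey \cite{Ma}. We know of no other proof of the results of \cite{HLP}.

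We keep the division into three parts and shorten each of them. The single layer estimate is read from a Fourier transform in polar coordinates. For the Born term we never estimate the correlation between two given wave numbers. The variance of the measurement involves only the $L^2$ norm of this correlation in one of the wave numbers, and Plancherel's theorem bounds that norm. For the inversion we take two Taylor coefficients of the data in the squared height of the source. After an integration by parts they are Riesz-type potentials of two scalar functions, and these functions contain the required information.

One correction is unavoidable. A wave that meets the plane at an angle $\vartheta$ to the normal is backscattered by the spatial frequency $2k\sin\vartheta$ of the boundary. This is the Bragg condition of rough surface scattering \cite{Val}. The resulting power of $\sin\vartheta$ is missing from the formula for the data in \cite{HLP}. Once it is included, the anisotropic theorems fail for finitely many orders $\epsilon$. Hence they cannot be proved exactly as stated there. We prove them for all the remaining orders, and give a counterexample for each exceptional one.

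Several ingredients are known, although we prove them. Chandler-Wilde and Hewett \cite{CWH} estimated the single layer operator on a flat screen by truncating its kernel and taking the Fourier transform. Lemma \ref{lem:symbol} is the leading term of H\"ormander's expansion \cite{Hor} for pseudodifferential operators acting on oscillating functions. Lemma \ref{lem:riesz} is a planar form of a uniqueness theorem that goes back to Riesz \cite{Riesz}, and its proof by differentiation and polynomial approximation follows Ilmavirta and M\"onkk\"onen \cite{IM}. The use of the Gaussian fourth moment formula comes from \cite{LPS}, and analytic continuation in the height from \cite{HLP}.

The results are stated in Section \ref{sec:statement}. Sections \ref{sec:field} and \ref{sec:forward} treat the random field and the forward problem. The Born term is analysed in Section \ref{sec:born}, and the limit of the measurement is found in Section \ref{sec:conv}. Section \ref{sec:recover} solves the inverse problem. The proof of the main result, Theorem \ref{thm:main}, is complete at the end of Section \ref{sec:two}.

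\section{Statement of the result}\label{sec:statement}

We write $x=(x',x_3)$ for points of $\hs$ and $z$ for points of the boundary, which is identified with $\R^2$. Thus $|z-x|^2=|z-x'|^2+x_3^2$. For $\xi\in\R^2\setminus\{0\}$ we put $\xi^0=\xi/|\xi|$ and $\xi^\bot=(\xi_2,-\xi_1)$. The Fourier transform is $\Ft f(\xi)=\hat f(\xi)=\int e^{-iz\cdot\xi}f(z)\,dz$. Throughout, $D\subset\R^2$ is a bounded domain, $U\subset\hs$ is bounded, open and non-empty, and
\[
 \mu=2+2\epsilon,\qquad\epsilon>0 .
\]
Theorem numbers in \cite{HLP} refer to the arXiv version.

\begin{definition}
Let $\lambda$ be a real, centered, generalized Gaussian field supported in $D$. It is \emph{microlocally anisotropic of order $\epsilon$} if its covariance $C_\lambda$ is a classical pseudodifferential operator with principal symbol
\[
 \sigma^p(z,\xi)=b(z,\xi^0)|\xi|^{-\mu},\qquad b\in C_0^\infty(D\times\Sp^1).
\]
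The function $b$ is the \emph{local strength}. If $b=b(z)$, the field is \emph{microlocally isotropic}.
\end{definition}

The kernel of $C_\lambda$ is supported in $\overline D\times\overline D$. We can therefore write $C_\lambda f(z)=(2\pi)^{-2}\int e^{iz\cdot\xi}\sigma(z,\xi)\hat f(\xi)\,d\xi$, where $\sigma$ is smooth, vanishes for $z\notin\overline D$, and satisfies
\begin{equation}\label{eq:symbol}
 |\p_\xi^\alpha\sigma(z,\xi)|\le C_\alpha(1+|\xi|)^{-\mu-|\alpha|},\qquad
 \lim_{k\to\infty}k^\mu\sigma(z,k\xi)=\sigma^p(z,\xi)\quad(\xi\neq0).
\end{equation}
The hypotheses of \cite{HLP} are the following.
\begin{itemize}
\item[(A1)] $b(z,\theta)$ is even in $\theta$.
\item[(A2)] For some $s>0$ the function $|\xi|^sb(z,\xi^0)$ extends smoothly to $\R^2\times\R^2$ and is real-analytic in $\xi$.
\item[(A3)] The projection $U'=\{x':x\in U\}$ does not meet $D$.
\item[(A4)] $\lambda_k=k^{-p}\lambda$ for $k\geq1$, where $p>\epsilon+\frac12$ and $\lambda$ is microlocally anisotropic of order $\epsilon$.
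\end{itemize}
Since $U'$ is open, it does not meet $\overline D$ either. A homogeneous function that is smooth at the origin is a polynomial. So (A1) and (A2) mean that $b(z,\cdot)$ is the restriction to $\Sp^1$ of a homogeneous polynomial of even degree $s=2d$.

Let $g_k(x)=e^{ik|x|}/(4\pi|x|)$ and $\tilde x=(x',-x_3)$. The solution for $\lambda_k=0$ is $u_{in}(x;y,k)=g_k(x-y)+g_k(\tilde x-y)$, and the scattered field is $u_s=u-u_{in}$.

\begin{definition}
The \emph{measurement} at $x,y\in U$ is
\[
 m(x,y)=\lim_{K\to\infty}\frac1{K-1}\int_1^Kk^{2(1+\epsilon+p)}|u_s(x;y,k)|^2\,dk .
\]
\end{definition}

\begin{theorem}\label{thm:data}
Assume {\rm(A3)} and {\rm(A4)}. Let $x,y\in U$ be such that the segment $[x',y']$ does not meet $\overline D$, and put $\phi(z)=|z-x|+|z-y|$.
\begin{itemize}
\item[(i)] Almost surely the limit $m(x,y)$ exists and equals the deterministic number
\begin{equation}\label{eq:m0}
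 m_0(x,y)=\frac1{16\pi^4}\int_D\frac{\sigma^p(z,\nabla\phi(z))}{|z-x|^2|z-y|^2}\,dz .
\end{equation}
\item[(ii)] The function $m_0$ is continuous. Almost surely, the values $m(x,x)$, $x\in U$, determine the \emph{backscattering data} $n_0(x)=m_0(x,x)$, $x\in U$.
\item[(iii)] For $x\in U$,
\begin{equation}\label{eq:n0}
 n_0(x)=\frac1{2^{6+2\epsilon}\pi^4}\int_Db\big(z,(z-x')^0\big)\,\frac{|z-x|^{2\epsilon-2}}{|z-x'|^{2\epsilon+2}}\,dz .
\end{equation}
\end{itemize}
\end{theorem}

The weight in \eqref{eq:n0} is $|z-x|^{-4}(\sin\vartheta)^{-\mu}$, where $\sin\vartheta=|z-x'|/|z-x|$. In \cite{HLP} it appears as $|z-x|^{-2}$ in Theorem 2.4 and as $|z-x|^{-4}$ in Theorem 5.7. The Jacobians used in the latter are those of a point $x$ lying in the boundary plane, where $\sin\vartheta=1$.

The next three results correspond to Theorems 2.5, 2.6 and 2.7 of \cite{HLP}.

\begin{theorem}\label{thm:iso}
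Assume {\rm(A3)} and {\rm(A4)}, and let $\lambda$ be microlocally isotropic of any order $\epsilon>0$. Then $n_0|_U$ determines $b$.
\end{theorem}

\begin{theorem}\label{thm:fourier}
Assume {\rm(A1)--(A4)} with $s=2d$, and let $\epsilon\notin\{1,\dots,d\}$. Then $n_0|_U$ determines $(\Ft b)(\xi,\xi^0)$ and $(\Ft b)(\xi,(\xi^0)^\bot)$ for all $\xi\ne0$, where $\Ft$ acts in the first variable.
\end{theorem}

The main result concerns quadratic strengths, for which (A1) and (A2) hold with $d=1$:
\begin{itemize}
\item[(A5)] $b(z,\theta)=\langle\theta,A(z)\theta\rangle$, where $A=\begin{pmatrix}a_1&a_3\\a_3&a_2\end{pmatrix}$ and $a_j\in C_0^\infty(D)$.
\end{itemize}

\begin{theorem}\label{thm:main}
Assume {\rm(A3)--(A5)}, and let $\epsilon\neq1$. Then $n_0|_U$ determines $\tr A$. If one of the functions $a_1,a_2,a_3$ is known, then $n_0|_U$ determines the other two.
\end{theorem}

The restrictions on $\epsilon$ do not appear in \cite{HLP}, but they are necessary.

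\begin{proposition}\label{prop:sharp}
For every $D$ and $U$ satisfying {\rm(A3)}, both assertions of Theorem \ref{thm:main} are false for $\epsilon=1$, and the assertion of Theorem \ref{thm:fourier} is false for each $\epsilon\in\{1,\dots,d\}$.
\end{proposition}

Remark \ref{rem:vertical} shows that no order is exceptional if the source and the receiver may be at different heights on one vertical line.

\section{Properties of the random field}\label{sec:field}

\subsection{Continuity of the realizations}

\begin{lemma}\label{lem:cont}
Almost surely $\lambda$ is a continuous function.
\end{lemma}

\begin{proof}
The covariance function $c(z,\zeta)=(2\pi)^{-2}\int e^{i(z-\zeta)\cdot\xi}\sigma(z,\xi)\,d\xi$ is continuous, since $\mu>2$. Hence the mollifications of $\lambda$ converge in mean square, uniformly in $z$, to a Gaussian process $\lambda(z)$ with covariance $c$. Let $\alpha=\min(1,\epsilon)$. From $|1-e^{it}|\le2|t|^\alpha$ and \eqref{eq:symbol} we get $|c(z,z)-c(z,\zeta)|\le C|z-\zeta|^\alpha$, and so $\E|\lambda(z)-\lambda(\zeta)|^{2n}\le C_n|z-\zeta|^{n\alpha}$ for all $n$. By Kolmogorov's criterion the process has a continuous version. Testing against a countable dense set of test functions shows that this version almost surely represents the distribution $\lambda$.
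\end{proof}

\subsection{Examples}\label{sec:examples}
The following fields are needed only for Proposition \ref{prop:sharp}. Let $q\in C_0^\infty(D\times\Sp^1)$ be real and even in $\theta$. Choose a real $\chi\in C_0^\infty(D)$ with $\chi q=q$, and a smooth, real, radial $\kappa$ that vanishes near $0$ and equals $1$ for $|\xi|\ge1$. For small $\delta\in\R$ let $P$ be the operator with symbol
\[
 \chi(z)\kappa(\xi)\big(1+\delta q(z,\xi^0)\big)^{1/2}|\xi|^{-1-\epsilon}.
\]
This symbol is real and even in $\xi$, so $P$ has a real kernel. If $W$ is white noise, then $PW$ is a real Gaussian field supported in $D$ with covariance $PP^*$. Thus it is microlocally anisotropic of order $\epsilon$, with local strength $\chi^2+\delta q$.

\section{The forward problem}\label{sec:forward}

For $\varphi\in L^2(D)$ and $z\in D$ let $S_k\varphi(z)=\int_Dg_k(z-\zeta)\varphi(\zeta)\,d\zeta$.

\begin{lemma}\label{lem:layer}
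For $k\ge1$ the operator $S_k$ is compact on $L^2(D)$, depends continuously on $k$ in norm, and satisfies $\norm{S_k}\le Ck^{-1/2}$.
\end{lemma}

\begin{proof}
Let $R$ be the diameter of $D$. Then $S_k$ is the restriction to $D$ of convolution with $h_k=g_k\mathbf 1_{\{|z|\le R\}}$. Since $k\mapsto h_k$ is continuous into $L^1(\R^2)$, the first two claims follow. In polar coordinates,
\[
 \hat h_k(\xi)=\frac1{4\pi}\int_{\Sp^1}\int_0^Re^{ir(k-\xi\cdot\theta)}\,dr\,d\theta
 =\frac12\int_0^Re^{ikr}J_0(r|\xi|)\,dr .
\]
If $|\xi|\le k/2$, the first expression is at most $2/k$ in modulus. If $|\xi|>k/2$, the second is at most $(2R/k)^{1/2}$, by the Bessel function bound $|J_0(t)|\le t^{-1/2}$. Now apply Plancherel's theorem.
\end{proof}

Solutions of \eqref{eq:helmholtz} are understood weakly, with $u_s$ in $H^1$ of every bounded part of $\hs$. We use a standard fact about free space \cite{McLean}: if $f\in H^{-1}(\R^3)$ has compact support, then $g_k*f$ lies in $H^1_{loc}$ and is the only outgoing solution of $-(\Delta+k^2)v=f$.

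\begin{proposition}\label{prop:forward}
Let $\lambda$ be real, continuous and supported in $D$, let $\lambda_k=k^{-p}\lambda$ with $p\geq0$, and fix $x,y\in U$. For every $k\geq1$ the problem \eqref{eq:helmholtz}--\eqref{eq:sommerfeld} has exactly one solution. The value $u_s(x;y,k)$ is continuous in $k$, and
\begin{equation}\label{eq:born}
 u_s(x;y,k)=\frac1{4\pi^2k^p}\int_D\frac{e^{ik(|z-x|+|z-y|)}}{|z-x||z-y|}\lambda(z)\,dz+O(k^{-2p-1/2}),
\end{equation}
with a constant that may depend on $\lambda$, $x$ and $y$.
\end{proposition}

\begin{proof}
Extend $u_s$ evenly in $x_3$. The weak formulation says precisely that the extension is an outgoing solution of $-(\Delta+k^2)u_s=\varphi(x')\delta(x_3)$, where $\varphi=2\lambda_k(u_{in}+u_s)|_{x_3=0}\in L^2(D)$. The problem is therefore equivalent to
\begin{equation}\label{eq:LS}
 u_s(x)=\int_Dg_k(x-z)\varphi(z)\,dz,\qquad(I-2\lambda_kS_k)\varphi=\varphi_1,
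\end{equation}
where $\varphi_1(z)=2\lambda_ku_{in}(z)=4\lambda_k(z)g_k(z-y)$.

Suppose that $\varphi=2\lambda_kS_k\varphi$. Then $\int\overline\varphi\,S_k\varphi=2\int\lambda_k|S_k\varphi|^2$ is real. As $\operatorname{Im}g_k(z)=\frac k{16\pi^2}\int_{\Sp^2}e^{ik\omega'\cdot z}\,d\omega$, this gives
\[
 0=\operatorname{Im}\int_D\overline\varphi\,S_k\varphi\,dz=\frac k{16\pi^2}\int_{\Sp^2}|\hat\varphi(k\omega')|^2\,d\omega .
\]
The real-analytic function $\hat\varphi$ thus vanishes on a disc, and $\varphi=0$. By the Fredholm alternative $I-2\lambda_kS_k$ is invertible for every $k\geq1$.

The inverse is continuous in $k$. It is also bounded uniformly in $k\ge1$, since $\norm{\lambda_kS_k}\le Ck^{-p-1/2}\to0$. Hence
\[
 \norm{\varphi-\varphi_1}_{L^2}=\norm{(I-2\lambda_kS_k)^{-1}2\lambda_kS_k\varphi_1}_{L^2}\le Ck^{-2p-1/2}.
\]
Inserting this in \eqref{eq:LS} gives \eqref{eq:born}, because $|g_k(x-z)|\le1/(4\pi x_3)$.
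\end{proof}

\section{Analysis of the Born approximation}\label{sec:born}

Fix $x$, $y$ and $\phi$ as in Theorem \ref{thm:data}. The function $\phi$ is smooth on $\R^2$, and
\begin{equation}\label{eq:gradient}
 \nabla\phi(z)=\frac{z-x'}{|z-x|}+\frac{z-y'}{|z-y|}
\end{equation}
can vanish only on $[x',y']$. Choose a real $a\in C_0^\infty(\R^2\setminus[x',y'])$ that equals $(4\pi^2|z-x||z-y|)^{-1}$ on $\overline D$. For $k\in\R$ put
\[
 e_k=ae^{ik\phi},\qquad Z(k)=\int\lambda(z)e_k(z)\,dz .
\]
The first term of \eqref{eq:born} is $k^{-p}Z(k)$. The process $Z$ is centered and Gaussian, and
\begin{equation}\label{eq:Z}
 \overline{Z(k)}=Z(-k),\qquad\E\big(Z(k)Z(l)\big)=\int e_l\,C_\lambda e_k\,dz .
\end{equation}

\subsection{Correlation between different wave numbers}

\begin{lemma}\label{lem:plancherel}
For all $f\in L^2(\R^2)$ we have $\int_\R\big|\int fe_l\,dz\big|^2dl\le C\norm f_{L^2}^2$.
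\end{lemma}

\begin{proof}
Since $\nabla\phi\ne0$ on $\supp a$, a finite partition of unity reduces the claim to the case where $a$ is supported in a chart with coordinates $(t,v)$ such that $t=\phi$. If $J$ is the Jacobian, then $\int fe_l\,dz=\int e^{ilt}\big(\int faJ\,dv\big)\,dt$. Use Plancherel's theorem in $t$ and the Cauchy--Schwarz inequality in $v$.
\end{proof}

\subsection{Asymptotics of the correlation}

\begin{lemma}\label{lem:symbol}
The functions $k^\mu e^{-ik\phi}C_\lambda e_k$, $k\ge1$, are uniformly bounded on $\overline D$. As $k\to\infty$ they converge there pointwise to $a(z)\sigma^p(z,\nabla\phi(z))$.
\end{lemma}

\begin{proof}
Take $\chi\in C_0^\infty(\R^2\setminus\{0\})$ equal to $1$ near the compact set $\nabla\phi(\supp a)$. If $\chi(\xi/k)\ne1$, then $|k\nabla\phi-\xi|\ge c(k+|\xi|)$ on $\supp a$, and repeated integration by parts gives $|\hat e_k(\xi)|\le C_N(k+|\xi|)^{-N}$ for every $N$. So we may replace $\sigma(z,\xi)$ by $\chi(\xi/k)\sigma(z,\xi)$ in the formula for $k^\mu C_\lambda e_k$, at the cost of a uniform error $O(1/k)$. After a rescaling this reads
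\[
 k^\mu e^{-ik\phi(z)}C_\lambda e_k(z)=\int L_k(z,v)\,a(z-v/k)\,e^{ik(\phi(z-v/k)-\phi(z))}\,dv+O(1/k),
\]
where
\[
 L_k(z,v)=(2\pi)^{-2}\int e^{iv\cdot\eta}\chi(\eta)\,k^\mu\sigma(z,k\eta)\,d\eta .
\]
By \eqref{eq:symbol}, the $\eta$-derivatives of $\chi(\eta)k^\mu\sigma(z,k\eta)$ are bounded uniformly in $z$ and $k$. Hence $|L_k(z,v)|\le C(1+|v|)^{-3}$, which proves the boundedness. Moreover $L_k(z,\cdot)$ converges pointwise to the inverse Fourier transform $L(z,\cdot)$ of $\chi\,\sigma^p(z,\cdot)$. By dominated convergence the limit is
\[
 a(z)\int L(z,v)e^{-iv\cdot\nabla\phi(z)}\,dv=a(z)\sigma^p(z,\nabla\phi(z)).\qedhere
\]
\end{proof}

Recall that $C_\lambda e_k$ vanishes outside $\overline D$. In view of \eqref{eq:Z}, the two lemmas give
\begin{gather}
 \lim_{k\to\infty}k^\mu\,\E|Z(k)|^2=\int_Da^2\,\sigma^p(z,\nabla\phi)\,dz=m_0(x,y),\label{eq:mean}\\
 \int_\R\big|\E\big(Z(k)Z(l)\big)\big|^2\,dl\le C\norm{C_\lambda e_k}_{L^2}^2\le Ck^{-2\mu}\qquad(k\geq1).\label{eq:corr}
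\end{gather}

\section{Convergence of the measurement}\label{sec:conv}

\begin{proof}[Proof of Theorem \ref{thm:data}]
Let $T(K)=\int_1^Kk^\mu|Z(k)|^2\,dk$. By \eqref{eq:mean} we have $\E T(K)/K\to m_0(x,y)$. The formula for fourth moments of Gaussian variables gives
\[
 \Cov\big(|Z(k)|^2,|Z(l)|^2\big)=\big|\E\big(Z(k)Z(l)\big)\big|^2+\big|\E\big(Z(k)Z(-l)\big)\big|^2 .
\]
By symmetry it is enough to integrate over $l\le k$, where $l^\mu\le k^\mu$. Thus \eqref{eq:corr} yields
\[
 \Var T(K)\le2\int_1^Kk^{2\mu}\int_\R\big|\E\big(Z(k)Z(l)\big)\big|^2\,dl\,dk\le CK .
\]
It follows that $\sum_n\Var\big(T(n^2)/n^2\big)<\infty$, so $T(n^2)/n^2\to m_0(x,y)$ almost surely. Since $T$ is non-decreasing and $(n+1)^2/n^2\to1$, also $T(K)/(K-1)\to m_0(x,y)$ almost surely.

By Lemma \ref{lem:cont} and Proposition \ref{prop:forward}, almost surely
\[
 k^{1+\epsilon+p}u_s(x;y,k)=k^{\mu/2}Z(k)+O(k^{\epsilon+1/2-p}),\qquad k\ge1 .
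\]
The error is bounded and tends to zero by (A4). Its norm in $L^2\big([1,K],dk/(K-1)\big)$ therefore tends to zero, and the triangle inequality proves (i).

The continuity of $m_0$ is clear from \eqref{eq:m0}. Almost surely $m(x,x)=n_0(x)$ holds at all points of a fixed countable dense subset of $U$, and (ii) follows. For $x=y$ formula \eqref{eq:gradient} gives $(\nabla\phi)^0=(z-x')^0$ and $|\nabla\phi|=2|z-x'|/|z-x|$, which turns \eqref{eq:m0} into \eqref{eq:n0}.
\end{proof}

\section{Recoverability}\label{sec:recover}

We identify $\R^2$ with $\C$, and write $\p=\frac12(\p_1-i\p_2)$, $\pb=\frac12(\p_1+i\p_2)$ and $(t)_j=t(t+1)\cdots(t+j-1)$, with $(t)_0=1$. Fix an open disc $V$ and an open interval $I$ with $V\times I\subset U$. For $x'\notin\overline D$ and integers $t\geq1$ define the moments
\[
 M_t(x')=\int_Db(z,w^0)\,|w|^{-2t}\,dz,\qquad w=z-x' .
\]
The data depend linearly on $b$. To prove uniqueness we may thus take $b$ to be the difference of two strengths with the same data, so that the integral \eqref{eq:n0} vanishes on $U$.

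\subsection{The isotropic and quadratic models}\label{sec:two}

\begin{lemma}\label{lem:moments}
Suppose that the integral \eqref{eq:n0} vanishes on $U$. Then $M_2=0$ on $V$. If $j\geq1$ and $\epsilon\notin\{1,\dots,j\}$, then also $M_{j+2}=0$ on $V$.
\end{lemma}

\begin{proof}
Fix $x'\in V$ and put $\tau=x_3^2$. Up to a constant factor, \eqref{eq:n0} equals
\begin{equation}\label{eq:tau}
 \int_Db(z,w^0)\,|w|^{-4}\big(1+\tau|w|^{-2}\big)^{\epsilon-1}\,dz .
\end{equation}
This function of $\tau$ is holomorphic for $\operatorname{Re}\tau>-\dist(x',D)^2$ and vanishes on an interval, so it vanishes identically. Its $j$-th Taylor coefficient at $\tau=0$ is $\binom{\epsilon-1}jM_{j+2}(x')$.
\end{proof}

\begin{lemma}\label{lem:riesz}
Let $f\in C_0^\infty(D)$ and let $t\geq1$ be an integer. If $\int f(z)|z-x'|^{-2t}\,dz=0$ for all $x'\in V$, then $f=0$.
\end{lemma}

\begin{proof}
Write $|w|^{-2t}=w^{-t}\bar w^{-t}$ and apply $\p^j\pb^l$ in the variable $x'$, at one point of $V$. This gives $(t)_j(t)_l\int f|w|^{-2t}w^{-j}\bar w^{-l}\,dz=0$ for all $j,l\ge0$. By the Stone--Weierstrass theorem, polynomials in $1/w$ and $1/\bar w$ are dense in $C(\overline D)$.
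\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:iso}]
We have $\int b(z)|w|^{-4}\,dz=M_2=0$ on $V$, so $b=0$ by Lemma \ref{lem:riesz}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Direct differentiation shows that, for $t\geq2$,
\[
 4t(t-1)\,w_iw_j|w|^{-2t-2}=\Big(\p_i\p_j+\frac{\delta_{ij}}{2t-2}\Delta\Big)|w|^{2-2t}.
\]
Multiply by $A_{ij}$, sum, and integrate by parts. With $QA=\p_1^2a_1+\p_2^2a_2+2\p_1\p_2a_3$ we obtain
\begin{equation}\label{eq:parts}
 4t(t-1)M_t(x')=\int_D\Big(QA+\frac{\Delta\tr A}{2t-2}\Big)|w|^{2-2t}\,dz .
\end{equation}
As $\epsilon\ne1$, Lemma \ref{lem:moments} gives $M_2=M_3=0$ on $V$. By Lemma \ref{lem:riesz},
\[
 QA+\tfrac12\Delta\tr A=0\quad\text{and}\quad QA+\tfrac14\Delta\tr A=0 .
\]
Hence $\Delta\tr A=0$ and $QA=0$. A compactly supported solution of a non-trivial equation with constant coefficients is zero, as one sees by taking the Fourier transform. So $\tr A=0$, which is the first assertion. The equation $QA=0$ now becomes
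\[
 (\p_1^2-\p_2^2)a_1+2\p_1\p_2a_3=0,\qquad a_2=-a_1 .
\]
By the same remark, if one of $a_1,a_2,a_3$ is zero, then all three are.
\end{proof}

\subsection{Strengths of higher degree}\label{sec:higher}

Under (A1) and (A2) we can write $b(z,\theta)=\sum_{|n|\le d}b_n(z)\theta^{2n}$ for $\theta\in\Sp^1\subset\C$. Then $M_t=\sum_n\int b_n\,w^{n-t}\bar w^{-n-t}\,dz$. Consider the monic polynomials
\[
 p_n(t)=(t-n)_n\,(t+n)_{d-n},\qquad0\le n\le d,
\]
of degree $d$. Since $p_n$ vanishes at $1,\dots,n$ but not at $n+1$, they form a basis of the polynomials of degree at most $d$. Differentiating monomials, we find for $|n|\le d$ that
\begin{align}
 (t)_d\,(\p\pb)^d\big(w^{n-t}\bar w^{-n-t}\big)&=p_{|n|}(t)\,\p^{d-n}\pb^{d+n}|w|^{-2t},\label{eq:mono1}\\
 \p^{d+n}\pb^{d-n}\big(w^{n-t}\bar w^{-n-t}\big)&=(t)_d\,p_{|n|}(t)\,|w|^{-2t-2d}.\label{eq:mono2}
\end{align}
The Fourier multiplier of $\p^{d-n}\pb^{d+n}$ is $(-|\xi|^2/4)^d(\xi^0)^{2n}$.

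\begin{proof}[Proof of Theorem \ref{thm:fourier}]
By Lemma \ref{lem:moments}, $M_t=0$ on $V$ for $t=2,\dots,d+2$. Apply $(\p\pb)^d$ in $x'$, use \eqref{eq:mono1}, and integrate by parts. Lemma \ref{lem:riesz} gives $\sum_np_{|n|}(t)\,\p^{d-n}\pb^{d+n}b_n=0$ for these $t$. For $\xi\neq0$, the Fourier transform of this identity is
\[
 \sum_{n=0}^dp_n(t)\beta_n(\xi)=0,\qquad\text{where }\beta_n(\xi)=\sum_{|j|=n}\hat b_j(\xi)(\xi^0)^{2j}.
\]
The left side is a polynomial in $t$ of degree at most $d$ with $d+1$ zeros. Hence every $\beta_n$ vanishes. It remains to note that $(\Ft b)(\xi,\xi^0)=\sum_n\beta_n(\xi)$ and $(\Ft b)(\xi,(\xi^0)^\bot)=\sum_n(-1)^n\beta_n(\xi)$.
\end{proof}

\subsection{The exceptional orders}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
For an integer $\epsilon$, formula \eqref{eq:tau} shows that $n_0$ is a linear combination of $M_2,\dots,M_{\epsilon+1}$. If these moments vanish for a real, even function $q$, then the fields of Section \ref{sec:examples}, with strengths $\chi^2+\delta q$, have the same data for all small $\delta$. It suffices to find suitable functions $q$. Fix a real $\psi\in C_0^\infty(D)$, $\psi\ne0$.

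Let $\epsilon=1$ and $q=\langle\theta,A\theta\rangle$. By \eqref{eq:parts}, $M_2$ vanishes as soon as
\[
 P_1a_1+P_2a_2+P_3a_3=0,\qquad P_1=3\p_1^2+\p_2^2,\quad P_2=\p_1^2+3\p_2^2,\quad P_3=4\p_1\p_2 .
\]
For any ordering $(i,j,l)$ of $(1,2,3)$ this is solved by $a_i=P_j\psi$, $a_j=-P_i\psi$ and $a_l=0$. The trace is, up to sign, $P_3\psi$ or $(P_2-P_1)\psi$, and so is not zero. Thus the matrices $\chi^2I+\delta A$ give the same data and share their $l$-th coefficient, but have different traces.

For Theorem \ref{thm:fourier} we may assume $\epsilon=d$, since a strength of lower degree also satisfies (A2) with $s=2d$. Choose real numbers $c_0,\dots,c_d$ with $\sum_{|n|\le d}c_{|n|}p_{|n|}(t)=(t-2)\cdots(t-d-1)$. Comparing leading coefficients gives $\sum_{|n|\le d}c_{|n|}=1$. The function
\[
 q(z,\theta)=\sum_{|n|\le d}c_{|n|}\,\big(\p^{d+n}\pb^{d-n}\psi\big)(z)\,\theta^{2n}
\]
is real and even in $\theta$. Integration by parts and \eqref{eq:mono2} show that its moments $M_2,\dots,M_{d+1}$ vanish. However, $(\Ft q)(\xi,\xi^0)=(-|\xi|^2/4)^d\hat\psi(\xi)$ is not identically zero.
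\end{proof}

\begin{remark}\label{rem:vertical}
The proofs of Theorems \ref{thm:main} and \ref{thm:fourier} use only that $M_t$ vanishes on $V$ for two, respectively $d+1$, distinct integers $t\ge2$. This has two consequences.

First, if the weight in \eqref{eq:n0} is replaced by either of the weights $|z-x|^{-2}$ and $|z-x|^{-4}$ of \cite{HLP}, then no Taylor coefficient in the proof of Lemma \ref{lem:moments} is lost. For those integral transforms the same proofs give the stated conclusions for every $\epsilon>0$.

Second, both theorems hold for every $\epsilon>0$ if $m_0(x,y)$ is known for all $x,y\in U$ with $x'=y'$. Indeed, for such points \eqref{eq:m0} reads
\[
 16\pi^4m_0(x,y)=\int_Db(z,w^0)\,\frac{|z-x|^{\mu-2}|z-y|^{\mu-2}}{|w|^\mu(|z-x|+|z-y|)^\mu}\,dz .
\]
This is holomorphic in $x_3^2$ and $y_3^2$ when their real parts exceed $-\dist(x',D)^2$. Continuing to $y_3=0$, we obtain $\int b(z,w^0)|w|^{-4}F(x_3^2/|w|^2)\,dz$, where
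\[
 F(v)=(1+v)^\epsilon\big(1+\sqrt{1+v}\big)^{-2-2\epsilon}.
\]
The function $F$ is analytic and positive on $(-1,\infty)$ and tends to zero at infinity, so it is not a polynomial. Infinitely many of its Taylor coefficients at $0$ are therefore non-zero, and infinitely many moments $M_t$ are determined.
\end{remark}

\end{document}
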